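\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{A contractive and energy-diminishing method of arbitrary order for nonsmooth gradient flows and its applications to bound-preserving and mass-conservative schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $q\ge1$ we construct a Runge--Kutta method of stage order $q$ that is both contractive and energy-diminishing, for every step size and every convex lower semicontinuous energy on a Hilbert space. It converges with order $q$ whenever the trajectory is smooth, with a constant that does not depend on the energy, and with order $1/2$ for all data of finite energy. The Radau~IIA methods with up to five stages have the same properties.

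Combined with the nodal variational inequality of Shen and Wang, this gives schemes of arbitrary order in space and time for Cahn--Hilliard and nonlinear diffusion equations that preserve bounds and mass and dissipate the original energy. For constant mobility we prove optimal error estimates, with no coupling between time step and mesh size and no gap between the solution and the bounds. For the double obstacle problem with a smooth moving free boundary, the order in time is four.
\end{abstract}

\section{Introduction}

Models of phase separation, thin films and nonlinear diffusion conserve mass, confine the unknown to an interval, and dissipate an energy. The backward Euler method inherits all three properties, and its error can be analyzed without any smoothness of the energy \cite{NSV}. The question addressed here is whether this combination is tied to first order.

We consider, on a connected Lipschitz polytope $\Omega\subset\R^d$, $d\le3$, the problem
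\begin{equation}\label{model}
\partial_tu=\nabla\cdot(M\nabla w),\qquad w=-\kappa\Delta u+f(u)+\lambda,\qquad a\le u\le b,
\end{equation}
with homogeneous Neumann conditions. Here $f=F'$, and $\lambda$ is the multiplier of the constraint. The mean $m\in(a,b)$ of $u$ is conserved, and the energy
\begin{equation}\label{energy}
E(u)=\frac\kappa2\|\nabla u\|^2+\int_\Omega F(u)
\end{equation}
decreases. The choice $\kappa=1$ gives Cahn--Hilliard and lubrication equations. The choice $\kappa=0$, $M=1$, $F''=K$ gives $\partial_tu=\nabla\cdot(K(u)\nabla u)$.

Shen and Wang \cite{SW1} discretize such problems by a finite element variational inequality and BDF formulas. Their schemes preserve nodal bounds and mass. They prove decay of a modified energy at first order in time, and leave the convergence analysis open. For semilinear second-order equations, their later work \cite{SW2} proves order $k\le5$ for a projected BDF scheme under a relative-gap assumption, with stability in modified energies. Kirby and Stephens \cite{KS} discuss constrained Runge--Kutta and multistep schemes of formally high order.

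Two separate theories of time stepping are relevant. The first is algebraic stability, which gives contractivity and error bounds of the stage order, uniformly in the stiffness \cite{FSU,HW,ET}. Hairer and Lubich \cite{HL} showed that algebraically stable methods also reduce the energy under a step restriction. That restriction involves derivatives of the energy, so it does not apply to a constraint. The second theory gives unconditional energy decay through a sign condition on the differenced Butcher matrix or a related matrix \cite{SLL,ZEG,FTY,FSY,Ons}. These methods compute their stages one after another. Their stage order is low, and their error analysis needs a smooth nonlinearity. A diagonally implicit structure cannot give both properties at every order, since algebraic stability then limits the order to four; for contractive linear multistep methods the limit is two \cite{HW}. See \cite{RS} for recent work on diagonally implicit methods.

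We are not aware of a method of stage order above one that was known to be contractive and energy-diminishing for all convex energies and all step sizes. We show that such methods exist at every stage order. The main results are the following.
\begin{itemize}
\item \textbf{Gradient flows.} Theorem~\ref{thm:construct} constructs the methods, and Lemma~\ref{lem:radau} identifies classical examples up to stage order five. Theorems~\ref{thm:properties} and~\ref{thm:error} give well-posedness, contractivity, the energy law and error bounds that are uniform over all convex energies. Semiconvex energies require a step restriction of the same type as for backward Euler.
\item \textbf{Structure preservation.} The fully discrete schemes for \eqref{model} preserve nodal bounds and mass and dissipate \eqref{energy} at every order, also for variable mobility (Theorem~\ref{thm:structure}). Second-order equations need no fourth-order regularization.
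\item \textbf{Convergence.} For constant mobility the error is $O(\tau^q+h^p)$ in $H^1$, and is bounded in $L^2$ by $O(\tau^q)$ plus errors of the unconstrained Ritz projection. The solution may touch the bounds. With an active constraint and a smooth free boundary, the error is $O(\tau^4+h)$ (Corollary~\ref{cor:rates} and Remark~\ref{rem:free}).
\end{itemize}

Section~\ref{sec:flow} treats abstract gradient flows, Section~\ref{sec:pde} treats \eqref{model}, and Section~\ref{sec:end} lists what remains open. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\PP_q$ for polynomials of degree at most $q$. The constant $C$ never depends on $\tau$ or $h$.

\section{A contractive and energy-diminishing scheme for gradient flows}\label{sec:flow}

Let $H$ be a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $\phi:H\to(-\infty,\infty]$ be proper and lower semicontinuous, and suppose that $\phi_\omega=\phi+\frac\omega2|\cdot|^2$ is convex for some $\omega\ge0$. We set $\partial\phi=\partial\phi_\omega-\omega\,\mathrm{Id}$. For $G\in\partial\phi(U)$, $\tilde G\in\partial\phi(\tilde U)$ and $V\in H$,
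\begin{equation}\label{convex}
\langle G-\tilde G,U-\tilde U\rangle\ge-\omega|U-\tilde U|^2,\qquad
\phi(V)\ge\phi(U)+\langle G,V-U\rangle-\tfrac\omega2|V-U|^2 .
\end{equation}
If $\phi(u^0)<\infty$, the problem $u'+\partial\phi(u)\ni0$, $u(0)=u^0$, has a unique solution $u\in H^1(0,T;H)$, and $\int_0^T|u'|^2=\phi(u^0)-\phi(u(T))$ \cite[Chapter III]{Brezis}.

\subsection{Temporal discrete setting and numerical scheme}

Fix nodes $0=c_0<c_1<\dots<c_s=1$ and weights $\beta_1,\dots,\beta_s>0$ with sum one. For $U=(U_0,\dots,U_s)$ put $\delta_iU=U_i-U_{i-1}$. A matrix $D\in\R^{s\times(s+1)}$ acts by $(DU)_i=\sum_{j=0}^sD_{ij}U_j$. Sums over $i$ run from $1$ to $s$.

\begin{definition}[Admissible methods]
The matrix $D$ is \emph{admissible of order $q\ge1$} if there are $d_1,\dots,d_s>0$ and $\gamma>0$ such that, for real vectors $U$,
\begin{enumerate}
\item[(A1)] $(DU)_i=P'(c_i)$ whenever $U_j=P(c_j)$ with $P\in\PP_q$;
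\item[(A2)] $\sum_i\beta_i(DU)_iU_i\ge\frac12(U_s^2-U_0^2)$;
\item[(A3)] $\sum_id_i(DU)_iU_i\ge\sum_iU_i^2$ whenever $U_0=0$;
\item[(A4)] $\sum_i(DU)_i\,\delta_iU\ge\gamma\sum_i(\delta_iU)^2$.
\end{enumerate}
\end{definition}

Conditions (A2)--(A4) extend to $H$-valued vectors by expansion in an orthonormal basis. Adding an arbitrary constant to $U$ in (A2) shows that
\begin{equation}\label{mean}
\sum_i\beta_i(DU)_i=U_s-U_0 .
\end{equation}
Let $t_n=n\tau$, $t_N=T$, $I_n=(t_n,t_{n+1})$ and $t_{n,i}=t_n+c_i\tau$. The scheme reads: given $u^n$, find $U_1,\dots,U_s$ such that
\begin{equation}\label{scheme}
U_0=u^n,\qquad (DU)_i+\tau\,\partial\phi(U_i)\ni0\quad(1\le i\le s),\qquad u^{n+1}=U_s .
\end{equation}
This is a stiffly accurate Runge--Kutta method whose Butcher matrix is the inverse of $(D_{ij})_{i,j\ge1}$. Conditions (A1)--(A3) are stage order $q$, algebraic stability and diagonal stability \cite{HW}. Condition (A4) is the sign condition used in \cite{SLL,FTY}. The point is to satisfy all four together.

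We use the notation
\[
\langle V,W\rangle_\beta=\sum_i\beta_i\langle V_i,W_i\rangle,\qquad \|W\|_\beta^2=\langle W,W\rangle_\beta,\qquad Z_i(U)=\frac{\delta_iU}{\beta_i},\qquad r(U)=DU-Z(U).
\]

\begin{theorem}[Admissible methods of every order]\label{thm:construct}
For every $q\ge1$ there are $s_q$ and $C_q$ with the following property. For each $s\ge s_q$, formula \eqref{defD} below defines an admissible matrix of order $q$ on the nodes $c_i=i/s$. For all $H$-valued vectors $U$,
\begin{equation}\label{near}
\|r(U)\|_\beta\le\varepsilon_s\max_i|U_i-U_0|\le\varepsilon_s\|Z(U)\|_\beta,\qquad \varepsilon_s=C_q/s .
\end{equation}
\end{theorem}

\begin{remark}[Idea of the construction]
The method differentiates the polynomial part of $U$ exactly and applies backward Euler substeps to the remainder. The coupling between the two parts is chosen so that (A2) comes from an identity. This matters, because (A2) is an equality on polynomials and cannot be obtained by perturbation. The strict inequalities (A3) and (A4) are then inherited from backward Euler.
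\end{remark}

\begin{proof}
Put $\sigma=1/s$. In this proof $C$ depends only on $q$, and $s$ is large.

\paragraph*{Step 1: the weights.}
We use least-squares weights, as in \cite{Huy}. Define $\zeta\in\PP_{2q}$ by
\[
\sigma\sum_i\zeta(c_i)\chi(c_i)=\int_0^1\chi-\sigma\sum_i\chi(c_i)\qquad\forall\chi\in\PP_{2q}.
\]
The form on the left tends to the $L^2(0,1)$ inner product, and the right side is at most $\sigma\|\chi'\|_{L^\infty}$ in modulus. Hence $\|\zeta\|_{L^\infty}\le C\sigma$. The weights $\beta_i=\sigma(1+\zeta(c_i))$ integrate $\PP_{2q}$ exactly and lie in $[\sigma/2,2\sigma]$. On polynomials of degree at most $q$, the form $\langle\cdot,\cdot\rangle_\beta$ is therefore the $L^2(0,1)$ inner product. Equivalence of norms and Taylor's formula give, for such a polynomial $\chi$ and all indices for which the terms are defined,
\begin{equation}\label{taylor}
|\chi(c_i)|+|\chi'(c_i)|\le C\|\chi\|_\beta,\qquad
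|\delta_i\chi-\beta_i\chi'(c_i)|+|\delta_{i+1}\chi-\beta_i\chi'(c_i)|\le C\sigma^2\|\chi\|_\beta .
\end{equation}

\paragraph*{Step 2: the matrix.}
Let $\pi W$ be the $\langle\cdot,\cdot\rangle_\beta$-orthogonal projection of $(W_1,\dots,W_s)$ onto polynomials of degree at most $q$. Given $U$, set $P=\pi U$ and $R_j=U_j-P(c_j)$ for $0\le j\le s$. Define $DU$ by requiring, for all $W=(W_1,\dots,W_s)$ and with $\chi=\pi W$,
\begin{equation}\label{defD}
\langle DU,W\rangle_\beta=\langle P',W\rangle_\beta+\sum_i\langle\delta_iR,W_i-\chi(c_i)\rangle+\langle R_s,\chi(1)\rangle-\langle R_0,\chi(0)\rangle .
\end{equation}
If $U$ samples a polynomial of degree at most $q$, then $R=0$, which proves (A1).

For $W=U$ we have $\chi=P$ and $W_i-\chi(c_i)=R_i$. Moreover,
\begin{align*}
\langle P',U\rangle_\beta&=\langle P',P\rangle_\beta=\tfrac12\big(|P(1)|^2-|P(0)|^2\big),\\
\sum_i\langle\delta_iR,R_i\rangle&=\tfrac12\big(|R_s|^2-|R_0|^2\big)+\tfrac12\sum_i|\delta_iR|^2 .
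\end{align*}
The last two terms of \eqref{defD} complete the squares at the end points. We obtain
\[
\langle DU,U\rangle_\beta=\tfrac12\big(|U_s|^2-|U_0|^2\big)+\tfrac12\sum_i|\delta_iR|^2,
\]
which proves (A2).

\paragraph*{Step 3: comparison with backward Euler.}
Both $D$ and $Z$ annihilate constants, so we may assume $U_0=0$. Put $\mu=\max_i|U_i|$. Then $\|P\|_\beta\le\mu$, and $|R_j|\le C\mu$ for $0\le j\le s$. We subtract $\langle Z,W\rangle_\beta=\sum_i\langle\delta_iP+\delta_iR,W_i\rangle$ from \eqref{defD} and sum by parts:
\[
\langle r(U),W\rangle_\beta=\sum_i\langle\beta_iP'(c_i)-\delta_iP,W_i\rangle+\sum_i\langle R_{i-1},\delta_i\chi\rangle .
\]
By \eqref{taylor}, the first sum is at most $C\sigma\mu\|W\|_\beta$. Since $\langle R,\chi'\rangle_\beta=0$, the second sum equals
\[
\langle R_0,\delta_1\chi\rangle-\beta_s\langle R_s,\chi'(1)\rangle+\sum_{i=1}^{s-1}\langle R_i,\delta_{i+1}\chi-\beta_i\chi'(c_i)\rangle .
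\]
This is at most $C\sigma\mu\|\chi\|_\beta\le C\sigma\mu\|W\|_\beta$. Finally, $\mu\le\sum_i\beta_i|Z_i|\le\|Z\|_\beta$. This proves \eqref{near}.

\paragraph*{Step 4: the strict inequalities.}
Condition (A4) follows from
\[
\sum_i(DU)_i\,\delta_iU=\langle Z+r,Z\rangle_\beta\ge(1-\varepsilon_s)\sum_i(\delta_iU)^2/\beta_i .
\]
For (A3), let $U_0=0$ and $\rho_i=2-c_i$. Summation by parts gives
\[
\langle Z,\rho U\rangle_\beta\ge\frac\sigma2\sum_iU_i^2+\frac12\sum_i(\delta_iU)^2\ge\frac14\|U\|_\beta^2+\frac\sigma4\|Z\|_\beta^2 .
\]
On the other hand, \eqref{near} gives
\[
|\langle r,\rho U\rangle_\beta|\le2C_q\sigma\|Z\|_\beta\|U\|_\beta\le\frac\sigma4\|Z\|_\beta^2+4C_q^2\sigma\|U\|_\beta^2 .
\]
Thus $\langle DU,\rho U\rangle_\beta\ge\frac18\|U\|_\beta^2$ for large $s$. This is (A3), with $d_i$ a multiple of $\beta_i\rho_i$.
\end{proof}

At the orders considered in \cite{SW1}, classical methods suffice.

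\begin{lemma}[Radau IIA]\label{lem:radau}
For $s\le5$, the $s$-stage Radau IIA method is admissible of order $s$.
\end{lemma}

\begin{proof}
Here $(c_i,\beta_i)$ is the right Radau rule, which is exact on $\PP_{2s-2}$, and $(DU)_i=P'(c_i)$ for the interpolant $P\in\PP_s$ of $U$. Condition (A1) is clear. The rule overestimates the integral of $t^{2s-1}$, and the coefficient of $t^{2s-1}$ in $PP'$ is nonnegative. This gives (A2). If $P(0)=0$, then
\[
\sum_i\frac{\beta_i}{c_i}P'(c_i)P(c_i)=\int_0^1\frac{PP'}t\,dt=\frac12P(1)^2+\frac12\int_0^1\frac{P^2}{t^2}\,dt,
\]
which gives (A3). These facts are standard \cite{HW}.

Let $(a_{ij})$ be the Butcher matrix, $a_{0j}=0$, and $\Theta_{ij}=a_{ij}-a_{i-1,j}$. Then $\delta_iU=\sum_j\Theta_{ij}(DU)_j$. So (A4) holds if $S=\frac12(\Theta+\Theta^T)$ is positive definite. For $s=1$ we have $S=1$. In the other cases $S$ is strictly diagonally dominant, as the Butcher coefficients show:
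\[
\begin{array}{c|l|l}
s&S_{ii}\ \text{(rounded down)}&\sum_{j\ne i}|S_{ij}|\ \text{(rounded up)}\\\hline
2&.416,\ .333&.125,\ .125\\
3&.196,\ .357,\ .152&.069,\ .144,\ .081\\
4&.112,\ .247,\ .236,\ .086&.048,\ .108,\ .117,\ .057\\
5&.072,\ .172,\ .204,\ .162,\ .055&.036,\ .086,\ .106,\ .096,\ .043
\end{array}
\]
\end{proof}

\subsection{Fundamental properties}

Let $D$ be admissible of order $q$, and set $\tau_*=\min\{\gamma,\,1/(4\max_id_i)\}$. In the rest of this section $C$ depends only on the method.

\begin{lemma}[One-step stability]\label{lem:stab}
Let $e_0,\dots,e_s\in H$, $X_i,Y_i\ge0$ and $0\le\vartheta\le\tau_*$. If
\[
\langle(De)_i,e_i\rangle+X_i\le\vartheta|e_i|^2+Y_i\qquad(1\le i\le s),
\]
then $|e_s|^2+2\sum_i\beta_iX_i\le(1+C\vartheta)|e_0|^2+C\sum_iY_i$.
\end{lemma}

\begin{proof}
Apply (A3) to $(0,e_1,\dots,e_s)$ and use Young's inequality on the terms $D_{i0}\langle e_0,e_i\rangle$. This gives
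\[
\sum_id_i\langle(De)_i,e_i\rangle\ge\tfrac12\sum_i|e_i|^2-C|e_0|^2 .
\]
Since $\vartheta d_i\le\frac14$, the hypothesis yields $\sum_i|e_i|^2\le C(|e_0|^2+\sum_iY_i)$. Now sum the hypothesis with the weights $\beta_i$ and use (A2).
\end{proof}

\begin{theorem}[Well-posedness, contractivity and energy law]\label{thm:properties}
Let $\tau\omega\le\tau_*$, which is no restriction if $\phi$ is convex. Then \eqref{scheme} has a unique solution, and all stages have finite energy. Two solutions satisfy
\[
|u^{n+1}-\tilde u^{n+1}|^2\le(1+C\tau\omega)\,|u^n-\tilde u^n|^2 .
\]
Moreover,
\begin{equation}\label{law}
\phi(u^{n+1})+\frac\gamma{2\tau}\sum_i|\delta_iU|^2\le\phi(u^n).
\end{equation}
\end{theorem}

\begin{proof}
Multiply the $i$th inclusion by $d_i$. On $H^s$, the system becomes $0\in\mathcal A(U)+\partial\Phi(U)$, where
\[
\mathcal A(U)_i=d_i(DU)_i-\tau\omega d_iU_i,\qquad \Phi(U)=\tau\sum_id_i\phi_\omega(U_i).
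\]
The map $\mathcal A$ is affine, continuous and, by (A3), strongly monotone. Hence $\mathcal A+\partial\Phi$ is maximal monotone and strongly monotone, and has exactly one zero \cite[Chapter II]{Brezis}.

By \eqref{convex}, the difference of two solutions satisfies the hypothesis of Lemma~\ref{lem:stab} with $\vartheta=\tau\omega$ and $X_i=Y_i=0$. This gives the second claim.

Finally, use the second inequality in \eqref{convex} with $U=U_i$, $G=-(DU)_i/\tau$ and $V=U_{i-1}$:
\[
\phi(U_i)-\phi(U_{i-1})\le-\frac1\tau\langle(DU)_i,\delta_iU\rangle+\frac\omega2|\delta_iU|^2 .
\]
Summing over $i$ and using (A4) gives \eqref{law}.
\end{proof}

\subsection{Error estimate}

For a function $y$ of time we write $Dy$ for $D$ applied to $(y(t_{n,j}))_j$. Condition (A1) and Taylor's formula give, in any Hilbert norm,
\begin{equation}\label{peano}
|(Dy)_i|^2\le C\tau\int_{I_n}|y'|^2,\qquad
|(Dy)_i-\tau y'(t_{n,i})|^2\le C\tau^{2q+1}\int_{I_n}|y^{(q+1)}|^2 .
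\end{equation}

\begin{theorem}[Error estimates uniform in the energy]\label{thm:error}
Let $\phi(u^0)<\infty$ and $\tau(\omega+1)\le\tau_*$.
\begin{enumerate}
\item[(i)] If $u\in H^{q+1}(0,T;H)$, then
\[
\max_n|u^n-u(t_n)|\le Ce^{C(\omega+1)T}\,\tau^q\,\|u^{(q+1)}\|_{L^2(0,T;H)} .
\]
\item[(ii)] If $\phi$ is bounded below, then, with no assumption on $u$,
\[
\max_n|u^n-u(t_n)|\le Ce^{C\omega T}\,\tau^{1/2}\,\big(\phi(u^0)-\inf\phi\big)^{1/2} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Role of the two properties]
Part (i) is a B-convergence estimate \cite{FSU} and uses only (A1)--(A3). Part (ii) needs the energy law as well. Its rate is that of backward Euler for the same data \cite{NSV}, and its proof uses Kuznetsov's doubling of the time variable \cite{Kuz}.
\end{remark}

\begin{proof}
(i) Since $u'$ is continuous and the graph of $\partial\phi$ is closed, $-u'(t)\in\partial\phi(u(t))$ for every $t$. Let $e_i=U_i-u(t_{n,i})$ and $\xi_i=(Du)_i-\tau u'(t_{n,i})$. By \eqref{convex},
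\[
\langle(De)_i,e_i\rangle\le\tau\omega|e_i|^2+|\xi_i||e_i|\le\tau(\omega+1)|e_i|^2+|\xi_i|^2/\tau .
\]
Lemma~\ref{lem:stab}, \eqref{peano} and the discrete Gronwall lemma give the claim.

(ii) For each $i$ and almost every $t\in I_n$, \eqref{convex} gives
\[
\big\langle(DU)_i/\tau-u'(t),\,U_i-u(t)\big\rangle\le\omega|U_i-u(t)|^2 .
\]
Multiply by $\beta_i$, sum, and integrate over $I_n$. Let $\bar U=\sum_i\beta_iU_i$, let $\bar u$ be the mean of $u$ on $I_n$, and let $e^n=u^n-u(t_n)$. By (A2) and \eqref{mean}, the left side is at least
\[
\tfrac12\big(|e^{n+1}|^2-|e^n|^2\big)-\langle U_s-U_0,\bar u-u(t_{n+1})\rangle-\langle u(t_{n+1})-u(t_n),\bar U-U_0\rangle .
\]
Put $A_n=\sum_i|\delta_iU|^2+\tau\int_{I_n}|u'|^2$. The last two terms are at most $CA_n$ in modulus, and $|U_i-u(t)|^2\le C(|e^n|^2+A_n)$. Therefore
\[
|e^{n+1}|^2\le(1+C\tau\omega)|e^n|^2+CA_n .
\]
The discrete and continuous energy laws give $\sum_nA_n\le C\tau(\phi(u^0)-\inf\phi)$, and Gronwall's lemma concludes the proof.
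\end{proof}

\subsection{Practical implementation}

The stages in \eqref{scheme} are coupled. For the methods of Theorem~\ref{thm:construct} they can be computed by sweeps of backward Euler steps, in the manner of deferred correction \cite{DGR}. Given $V$ with $V_0=u^n$, set $U_0=u^n$ and solve successively
\begin{equation}\label{sweep}
U_i+\tau\beta_i\,\partial\phi(U_i)\ni U_{i-1}-\beta_ir_i(V),\qquad i=1,\dots,s .
\end{equation}
The fixed points of $V\mapsto U$ are the solutions of \eqref{scheme}.

If $\tau\omega\le\frac12$, each substep is a strictly convex minimization. Its solution map has Lipschitz constant $(1-\tau\omega\beta_i)^{-1}\le e^{\beta_i}$. Hence, by \eqref{near},
\[
\max_i|U_i-\tilde U_i|\le e\,\|r(V-\tilde V)\|_\beta\le e\,\varepsilon_s\max_i|V_i-\tilde V_i| .
\]
For $\varepsilon_s<1/e$ the sweeps converge at a rate independent of $\tau$ and $\phi$.

\section{Application to parabolic problems}\label{sec:pde}

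We assume that $F:\R\to(-\infty,\infty]$ is proper and lower semicontinuous, and that $F(y)+\frac\theta2y^2$ is convex. There are two cases:
\[
\text{(I)}\quad\kappa=1,\ \theta\ge0,\ \omega=\theta^2/2;\qquad\qquad\text{(II)}\quad\kappa=0,\ \theta\le0,\ \omega=0 .
\]
Case (I) includes polynomial, logarithmic and double obstacle potentials. Case (II) includes the porous medium equation.

\subsection{Numerical schemes}

Let $V_h$ be the continuous Lagrange space of degree $p\ge1$ on a shape-regular simplicial mesh, and let
\[
K_h=\Big\{v\in V_h:\ a\le v\le b\text{ at all nodes},\ \ \frac1{|\Omega|}\int_\Omega v=m\Big\}.
\]
This is the admissible set of \cite{SW1}. Given $U_0=u_h^n\in K_h$ of finite energy, we seek $U_i\in K_h$ of finite energy and $W_i\in V_h$ such that, for $1\le i\le s$, all $\psi\in V_h$ and all $\xi\in K_h$,
\begin{equation}\label{full}
\begin{cases}
((DU)_i,\psi)+\tau\,(M(\cdot,U_i)\nabla W_i,\nabla\psi)=0,\\[2pt]
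(W_i,\xi-U_i)\le\kappa(\nabla U_i,\nabla(\xi-U_i))+\displaystyle\int_\Omega\big(F(\xi)-F(U_i)\big)+\frac\theta2\|\xi-U_i\|^2 .
\end{cases}
\end{equation}
We set $u_h^{n+1}=U_s$. If $F\in C^1(\R)$, the last two terms can be replaced by $(f(U_i),\xi-U_i)$. If $F=\infty$ outside $[a,b]$, the bounds hold everywhere in $\Omega$ and not only at the nodes.

For a mean-free $g$, let $\G_h^Mg\in V_h$ be the mean-free solution of $(M\nabla\G_h^Mg,\nabla\psi)=(g,\psi)$ for all $\psi\in V_h$. Put
\begin{equation}\label{dual}
|g|_M^2=(g,\G_h^Mg)=\max_{\psi\in V_h}\big\{2(g,\psi)-(M\nabla\psi,\nabla\psi)\big\}.
\end{equation}
For $M=1$ we write $\G_h$ and $|\cdot|_h$. A mean-free $\chi\in V_h$ satisfies $\|\chi\|^2\le\|\nabla\chi\|\,|\chi|_h$. Consequently,
\begin{equation}\label{coercive}
\kappa\|\nabla\chi\|^2-\theta\|\chi\|^2\ge
\begin{cases}\frac12\|\nabla\chi\|^2-\omega|\chi|_h^2&\text{in case (I)},\\ |\theta|\,\|\chi\|^2&\text{in case (II)}.\end{cases}
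\end{equation}

\subsection{Fundamental properties}

\begin{theorem}[Bounds, mass and original energy]\label{thm:structure}\leavevmode
\begin{enumerate}
\item[(i)] Let $M=1$, let $D$ be admissible, and let $\tau\omega\le\tau_*$. Then \eqref{full} has a solution, the stages $U_i\in K_h$ are unique, and
\[
E(u_h^{n+1})+\frac\gamma{2\tau}\sum_i|\delta_iU|_h^2\le E(u_h^n).
\]
\item[(ii)] Let $M$ be continuous on $\bar\Omega\times\R$, with $\bar M(x)\le M(x,y)\le L\bar M(x)$ for a constant $L$ and a continuous function $\bar M>0$ on $\bar\Omega$. Let $D$ be given by Theorem~\ref{thm:construct} with $\varepsilon_s\le1/(4L)$, and let $\tau\omega L\max\bar M\le\frac12$. Then \eqref{full} has a solution, and every solution satisfies
\[
E(u_h^{n+1})+\frac1{2L\tau}\sum_i\frac{|\delta_iU|_{\bar M}^2}{\beta_i}\le E(u_h^n).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Large contrast and degenerate mobility]
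The function $\bar M$ may change from step to step. For a continuous mobility $M(u)\ge0$, one may take $\bar M=\frac12(M(u_h^n)+\tau^q)$ and clip $M(U_i)$ to $[\bar M,4\bar M]$. A single method then preserves bounds and mass and dissipates $E$ for all such mobilities. For lubrication equations $\omega=0$, so the step size is unrestricted.
\end{remark}

\begin{proof}
(i) Let $H$ be the mean-free subspace of $V_h$ with the norm $|\cdot|_h$. Set $\phi(\chi)=E(m+\chi)$ if $m+\chi\in K_h$, and $\phi(\chi)=\infty$ otherwise. By \eqref{coercive}, $\phi_\omega$ is convex. The first equation of \eqref{full} says that $W_i=-\G_h(DU)_i/\tau$ up to a constant. The inequality then says that $-(DU)_i/\tau\in\partial\phi(U_i-m)$. Theorem~\ref{thm:properties} applies.

(ii) We equip the same space with $|\cdot|_{\bar M}$, and use this norm in $\|\cdot\|_\beta$.

\paragraph*{Step 1: one sweep.}
Let $V_0=u_h^n$, and let $V_1,\dots,V_s\in V_h$ have mean $m$. Put $M_i=M(\cdot,V_i)$. By \eqref{dual},
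\[
L^{-1}|\chi|_{\bar M}^2\le|\chi|_{M_i}^2\le|\chi|_{\bar M}^2,\qquad |\chi|_h^2\le(\max\bar M)\,|\chi|_{\bar M}^2 .
\]
Set $U_0=u_h^n$, and define $U_1,\dots,U_s$ successively as the minimizers over $\xi\in K_h$ of
\[
E(\xi)+\frac{\beta_i}{2\tau}\Big|\frac{\xi-U_{i-1}}{\beta_i}+r_i(V)\Big|_{M_i}^2 .
\]
The step restriction makes these functionals strongly convex. So $U$ is well defined and depends continuously on $V$.

Write $Z=Z(U)$. The optimality condition is the inequality in \eqref{full} with $W_i=-\G_h^{M_i}(Z_i+r_i(V))/\tau$. Hence the solutions of \eqref{full} are exactly the fixed points of $V\mapsto U$. Taking $\xi=U_{i-1}$ and using \eqref{coercive}, we find
\[
E(U_i)-E(U_{i-1})\le(W_i,\delta_iU)+\tfrac\omega2|\delta_iU|_h^2 .
\]
We sum over $i$ and use the norm comparisons, $\beta_i\le1$ and \eqref{near}:
\begin{equation}\label{onesweep}
\tau\big(E(U_s)-E(u_h^n)\big)\le-\frac3{4L}\|Z(U)\|_\beta^2+\frac1{4L}\|Z(V)\|_\beta\|Z(U)\|_\beta .
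\end{equation}

\paragraph*{Step 2: conclusion.}
At a fixed point, \eqref{onesweep} is the stated energy law. For existence, note that $E$ is bounded below on the compact set $K_h$. Choose $\rho>0$ with $\rho^2\ge2L\tau(E(u_h^n)-\min_{K_h}E)$. If $\|Z(V)\|_\beta\le\rho$, then \eqref{onesweep} gives
\[
3\|Z(U)\|_\beta^2-\rho\|Z(U)\|_\beta\le2\rho^2,
\]
and so $\|Z(U)\|_\beta\le\rho$. Brouwer's theorem provides a fixed point.
\end{proof}

\subsection{Error estimate}

From now on $M=1$, and $\theta<0$ in case (II). Let $\tn\chi=\|\nabla\chi\|$ in case (I) and $\tn\chi=\|\chi\|$ in case (II). Let $\tn\cdot_*$ be the dual norm on mean-free functions, and let $R_h$ be the mean-preserving Ritz projection onto $V_h$.

We consider a solution with $u\in H^1(0,T;H^1(\Omega))$ and $w\in L^2(0,T;H^1(\Omega))$, where $\partial_tu=\Delta w$ holds weakly. We assume that, at every time, $a\le u\le b$, $\lambda\in L^2(\Omega)$, and
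\begin{equation}\label{weak}
(w,\chi)=\kappa(\nabla u,\nabla\chi)+(f(u)+\lambda,\chi),\qquad(\lambda,\xi-u)\le0
\end{equation}
for all $\chi\in H^1(\Omega)$ and $\xi\in L^2(\Omega;[a,b])$. We also assume that $f=F'$ exists and is Lipschitz on an open interval $J$ containing the closure of the range of $u$. Finally, with $w^\circ$ the mean-free part of $w$, we assume that $w^\circ$ has $q$ time derivatives in the dual space, that is,
\begin{equation}\label{timereg}
\mathcal R_q^2=\int_0^T\tn{\partial_t^qw^\circ}_*^2\,dt<\infty .
\end{equation}
No separate time regularity is required of $\lambda$.

The next estimate is of Falk type \cite{Falk}: it holds for any admissible comparison function.

\begin{theorem}[Error estimate]\label{thm:full}
Let $D$ be admissible of order $q$ and let $\tau\omega\le\tau_*$. Let $v\in H^1(0,T;V_h)$ satisfy $v(t)\in K_h$ and take values in $J$. Let $\eta\ge0$ be such that
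\begin{gather}
(\lambda+f(u)-f(v),\chi)+\kappa(\nabla(u-v),\nabla\chi)\le\eta^2+\eta\tn\chi\qquad\forall t,\ \forall\chi\in K_h-v(t),\label{R1}\\
\int_0^T\big(\|\partial_t(v-u)\|^2+\|w-R_hw\|^2\big)\,dt\le\eta^2 .\label{R2}
\end{gather}
Then the stages $U_i^n$ of step $n$ satisfy
\[
\max_n|u_h^n-v(t_n)|_h^2+\tau\sum_{n,i}\beta_i\tn{U_i^n-v(t_{n,i})}^2\le C\big(|u_h^0-v(0)|_h^2+\eta^2+\tau^{2q}\mathcal R_q^2\big),
\]
where $C$ depends only on the method, $T$, $\theta$ and $\Omega$.
\end{theorem}

\begin{proof}
Put $e_i=U_i-v(t_{n,i})$, and evaluate $u,v,w,\lambda$ at $t_{n,i}$.

\paragraph*{Step 1: the error inequality.}
Take $\xi=v$ in \eqref{full} and use $F(U_i)\ge F(v)+f(v)e_i-\frac\theta2e_i^2$. This gives
\[
\tau^{-1}(\G_h(DU)_i,e_i)+\kappa(\nabla U_i,\nabla e_i)+(f(v),e_i)-\theta\|e_i\|^2\le0 .
\]
Combining it with the first relation in \eqref{weak} and with \eqref{R1}, we obtain
\begin{equation}\label{errineq}
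\tau^{-1}(\G_h(De)_i,e_i)+\kappa\|\nabla e_i\|^2-\theta\|e_i\|^2\le\eta^2+\eta\tn{e_i}-(g_i,e_i),
\end{equation}
where $g_i=\tau^{-1}\G_h(Dv)_i+w^\circ$.

\paragraph*{Step 2: consistency.}
Let $\G$ be the inverse Neumann Laplacian, and let $z=\G(u-m)$. Then $\partial_tz=-w^\circ$ and $\G_h=R_h\G$. Hence
\[
g_i=\tau^{-1}\G_h(D(v-u))_i+\tau^{-1}(R_h-\mathrm{Id})(Dz)_i+\big(\tau^{-1}(Dz)_i-\partial_tz\big).
\]
The operator $\G_h$ is uniformly bounded on $L^2(\Omega)$, and $\tn\cdot_*\le C\|\cdot\|$. Therefore \eqref{peano} and \eqref{R2} give
\[
\tau\sum_{n,i}\tn{g_i}_*^2\le C\big(\eta^2+\tau^{2q}\mathcal R_q^2\big).
\]

\paragraph*{Step 3: stability.}
Multiply \eqref{errineq} by $\tau$, and use \eqref{coercive} and Young's inequality. The hypothesis of Lemma~\ref{lem:stab} then holds in the norm $|\cdot|_h$, with
\[
\vartheta=\tau\omega,\qquad X_i=C^{-1}\tau\tn{e_i}^2,\qquad Y_i=C\tau\big(\eta^2+\tn{g_i}_*^2\big).
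\]
The discrete Gronwall lemma finishes the proof.
\end{proof}

To construct $v$, we contract towards the mean, as is done for the elliptic problem in \cite{SW1}. Let $\Pi$ be a linear mean-preserving operator into $V_h$. Let $\nu$ be the largest distance from a nodal value of $\Pi u(t)$ to $[a,b]$, over all nodes and times. Put
\begin{equation}\label{compare}
\alpha=\frac\nu{\min\{m-a,\,b-m\}},\qquad v=(1-\alpha)\Pi u+\alpha m .
\end{equation}
If $\alpha\le1$, then $v(t)\in K_h$. Indeed, the nodal values of $v$ are at most $b+\nu-\alpha(b-m)\le b$, and the lower bound is symmetric. Note that $\alpha$ does not depend on time. We take $u_h^0=v(0)$ and measure the errors
\[
\mathcal E_0^2=\max_n|u_h^n-u(t_n)|_h^2+\tau\sum_{n,i}\beta_i\|U_i^n-u(t_{n,i})\|^2,\qquad
\mathcal E_1^2=\tau\sum_{n,i}\beta_i\|\nabla(U_i^n-u(t_{n,i}))\|^2 .
\]

\begin{corollary}[Convergence rates]\label{cor:rates}
Assume \eqref{timereg} and $\tau\omega\le\tau_*$. The following estimates hold for small $h$, with the operator $\Pi$ named in the proof and with constants depending on the solution.
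\begin{enumerate}
\item[(a)] Let $\lambda=0$, $u\in H^1(0,T;W^{p+1,\infty})$ and $w\in L^2(0,T;H^{p+1})$. Then
\[
\mathcal E_1\le C(\tau^q+h^p)\ \text{ in case (I)},\qquad
\mathcal E_0\le C\big(\tau^q+h^{p+1}+\|w-R_hw\|_{L^2(L^2)}\big)\ \text{ in case (II)}.
\]
\item[(b)] In case (I) with $\lambda=0$, we have $\mathcal E_0\le C(\tau^q+\epsilon_h)$ as soon as
\[
\epsilon_h=\|u-R_hu\|_{L^\infty(L^\infty)}+\|\partial_t(u-R_hu)\|_{L^2(L^2)}+\|w-R_hw\|_{L^2(L^2)}
\]
is small.
\item[(c)] In case (I), let $u(t)$ be bounded in $H^2$ and $\lambda(t)$ in $L^2$, and let $\partial_tu\in L^2(0,T;W^{1,\infty})$ and $w\in L^2(0,T;H^2)$. Then $\mathcal E_0+\mathcal E_1\le C(\tau^q+h)$ for every $p\ge1$.
\end{enumerate}
\end{corollary}

In (a) and (b) the solution may touch the bounds. Whenever the usual $L^2$ and maximum-norm estimates for $R_h$ hold (see, e.g., \cite{Scott}), $\epsilon_h$ is of order $h^{p+1}$ up to a logarithm.

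\begin{proof}
In each case $v\to u$ uniformly, so $v$ takes values in $J$. It remains to bound $\eta$ and to use the triangle inequality.

(a) Let $\Pi$ be the Lagrange interpolant plus the constant that restores the mean. Then $\alpha\le Ch^{p+1}$. The norms $\|v-u\|_{L^\infty(L^\infty)}$ and $\|\partial_t(v-u)\|_{L^2(L^2)}$ are $O(h^{p+1})$, and $\|\nabla(v-u)\|=O(h^p)$. The gradient term is absent from \eqref{R1} in case (II). This gives both bounds.

(b) Let $\Pi=R_h$. Then $\alpha\le C\epsilon_h$, and $(\nabla(u-v),\nabla\chi)=\alpha(\nabla u,\nabla\chi)$ for $\chi\in V_h$. Hence $\eta\le C\epsilon_h$.

(c) Let $\Pi$ be the piecewise linear vertex interpolant $I^1$ plus the constant that restores the mean. Then $\alpha$ and $\|v-u\|$ are $O(h^2)$, while $\|\nabla(v-u)\|$ and $\|\partial_t(v-u)\|_{L^2(L^2)}$ are $O(h)$. Let $\xi\in K_h$ and $\chi=\xi-v$. We have $a\le I^1\xi\le b$ and $I^1v=v$. Scaling on each cell gives $\|\chi-I^1\chi\|\le Ch\|\nabla\chi\|$. By \eqref{weak},
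\[
(\lambda,\chi)=(\lambda,I^1\xi-u)+(\lambda,u-v)+(\lambda,\chi-I^1\chi)\le Ch^2+Ch\|\nabla\chi\| .
\]
Hence $\eta\le Ch$.
\end{proof}

\begin{remark}[Order four across a free boundary]\label{rem:free}
In case (c), suppose that $\partial_tu$ is continuous, and smooth up to both sides of a smoothly moving closed hypersurface $\Gamma(t)\subset\Omega'\Subset\Omega$. Its first derivatives may jump across $\Gamma(t)$. Then \eqref{timereg} holds with $q=4$.

To see this, write $(w^\circ,\chi)=-(\partial_tu,\psi)$ with $\psi=\G\chi$, and differentiate four times by the transport formula. The first differentiation produces no surface term, by continuity. The next three produce integrals over $\Gamma(t)$ of derivatives of $\psi$ of order at most two. The trace theorem and interior elliptic regularity give
\[
|(\partial_t^4w^\circ,\chi)|\le C\big(\|\psi\|+\|\psi\|_{H^3(\Omega')}\big)\le C\|\nabla\chi\| .
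\]
Thus the four-stage Radau IIA scheme has error $O(\tau^4+h)$, although $\partial_t^2u$ is discontinuous. The classical analysis of the double obstacle problem \cite{BE} concerns first-order time stepping.
\end{remark}

\section{Concluding remarks}\label{sec:end}

Contractivity, decay of the original energy and exact enforcement of convex constraints are compatible with every stage order. For the problems of \cite{SW1} with uniformly positive mobility, this gives schemes of arbitrary order that preserve bounds and mass and dissipate the original energy. For constant mobility, and for second-order equations with a uniformly positive coefficient $K(u)$, it also gives unique solvability and optimal error estimates.

The following points are not settled here.
\begin{itemize}
\item For mobilities that depend on $u$, we prove existence and the structural properties, but neither uniqueness nor an error estimate.
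\item The regularity of the free boundary in Remark~\ref{rem:free} is an assumption.
\item We have not optimized the number of stages in Theorem~\ref{thm:construct}, and we report no numerical experiments.
\item We expect (A4) to hold for Radau IIA with any number of stages, but have verified it only for $s\le5$. The general statement is the inequality $\sum_iP(c_i)\int_{c_{i-1}}^{c_i}P>0$ for all nonzero $P\in\PP_{s-1}$, where the $c_i$ are the Radau nodes.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BE} J.~F. Blowey and C.~M. Elliott. The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part II: Numerical analysis. \emph{European J. Appl. Math.} 3, 1992.
\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{DGR} A.~Dutt, L.~Greengard and V.~Rokhlin. Spectral deferred correction methods for ordinary differential equations. \emph{BIT} 40, 2000.
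\bibitem{ET} E.~Emmrich and M.~Thalhammer. Stiffly accurate Runge--Kutta methods for nonlinear evolution problems governed by a monotone operator. \emph{Math. Comp.} 79, 2010.
\bibitem{Falk} R.~S. Falk. Error estimates for the approximation of a class of variational inequalities. \emph{Math. Comp.} 28, 1974.
\bibitem{FSU} R.~Frank, J.~Schneid and C.~W. Ueberhuber. The concept of B-convergence. \emph{SIAM J. Numer. Anal.} 18, 1981.
\bibitem{FSY} Z.~Fu, J.~Shen and J.~Yang. Higher-order energy-decreasing exponential time differencing Runge--Kutta methods for gradient flows. arXiv:2402.15142.
\bibitem{FTY} Z.~Fu, T.~Tang and J.~Yang. Energy diminishing implicit-explicit Runge--Kutta methods for gradient flows. arXiv:2203.06034.
\bibitem{HL} E.~Hairer and C.~Lubich. Energy-diminishing integration of gradient systems. \emph{IMA J. Numer. Anal.} 34, 2014.
\bibitem{HW} E.~Hairer and G.~Wanner. \emph{Solving Ordinary Differential Equations II}. Springer, 2nd edition, 1996.
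\bibitem{Huy} D.~Huybrechs. Stable high-order quadrature rules with equidistant points. \emph{J. Comput. Appl. Math.} 231, 2009.
\bibitem{KS} R.~C. Kirby and J.~D. Stephens. Projective and monolithic bounds-constrained finite element approximation of time-dependent partial differential equations. arXiv:2609.01915.
\bibitem{Kuz} N.~N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} 16, 1976.
\bibitem{NSV} R.~H. Nochetto, G.~Savar\'e and C.~Verdi. A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations. \emph{Comm. Pure Appl. Math.} 53, 2000.
\bibitem{RS} A.~E. Ramirez and A.~J. Salgado. Bochner stability for B-stable DIRK schemes. arXiv:2608.27210.
\bibitem{Scott} R.~Scott. Optimal $L^\infty$ estimates for the finite element method on irregular meshes. \emph{Math. Comp.} 30, 1976.
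\bibitem{SW1} J.~Shen and Z.~Wang. A high-order nodally bound-preserving and mass-conservative method for linear fourth-order elliptic problems and its applications to nonlinear parabolic equations. arXiv:2605.23486.
\bibitem{SW2} J.~Shen and Z.~Wang. A nodally bound-preserving and mass-conservative high-order method for semilinear parabolic problems. arXiv:2612.44124.
\bibitem{SLL} J.~Shin, H.~G. Lee and J.-Y. Lee. Unconditionally stable methods for gradient flow using convex splitting Runge--Kutta scheme. \emph{J. Comput. Phys.} 347, 2017.
\bibitem{Ons} A unified Onsager framework for structure-preserving discretizations of dissipative systems. arXiv:2612.40934.
\bibitem{ZEG} A.~Zaitzeff, S.~Esedo\u glu and K.~Garikipati. Variational extrapolation of implicit schemes for general gradient flows. \emph{SIAM J. Numer. Anal.} 58, 2020.
\end{thebibliography}
\end{document}
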